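\documentclass[12pt,a4paper]{amsart}

\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\dv}{div}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
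\def\fa{{\mathfrak a}}

\begin{document}

\title[Small values of the absolute complexity]
{Small values of the absolute complexity of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absolute complexity of a variety $X$ of Fano type is the infimum of the
numbers $\dim X+\rk \Cl(X)-|B|$, where $B$ is a log Calabi--Yau boundary on
$X$ and $|B|$ is the sum of its coefficients. It vanishes exactly for toric
varieties, and its possible values were known up to $3/2$. We determine all
values up to $5/2$, with no restriction on the dimension. The values below $2$
are $0,1,3/2,5/3,7/4,11/6$, which answers a question of Moraga. The values in
$(2,5/2]$ are the fractions at least $13/6$ whose denominator $N$ satisfies
$\varphi(N)\leq 12$, with exactly two exceptions. Between $5/2$ and $3$ we
decide all fractions except those with one of $15$ special denominators, and we
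show that the largest value below $3$ is $3-1/66$. The proof cuts the Cox ring
down to a canonical threefold point and compares this point with a family of
elliptic curves, whose Newton polygon determines the complexity.
\end{abstract}
\maketitle

\thispagestyle{empty}

\section{Introduction}

Let $X$ be a normal complex projective variety of positive dimension.

\begin{dfn}
The variety $X$ is of {\bf Fano type} if there is an effective $\Q$-divisor
$\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is nef and big. It
is a {\bf klt Fano variety} if $X$ is klt and $-K_X$ is ample.
\end{dfn}

\begin{dfn}
An effective $\R$-divisor $B=\sum_i b_iB_i$ with prime components $B_i$ is a
{\bf log Calabi--Yau boundary} if $(X,B)$ is log canonical and
$K_X+B\sim_\R 0$. We put $|B|:=\sum_i b_i$. If $X$ is of Fano type, the number
\[ \hat c(X):=\inf_B \big(\dim X+\rk\Cl(X)-|B|\big), \]
where $B$ runs over all log Calabi--Yau boundaries, is called the
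{\bf absolute complexity} of $X$.
\end{dfn}

\begin{rem}
A projective toric variety has exactly $\dim X+\rk \Cl(X)$ invariant prime
divisors, and their sum is a log Calabi--Yau boundary. Brown, McKernan, Svaldi
and Zong \cite{BMSZ18} proved the conjecture of Shokurov that this is the
extremal case: one always has $\hat c(X)\geq 0$, and $\hat c(X)<1$ forces $X$
to be toric.
\end{rem}

\begin{dfn}
We call the set
\[ \cC:=\{\hat c(X)\;\mid\; X \text{ is of Fano type}\}\subset \R_{\geq 0}, \]
where varieties of all dimensions are allowed, the {\bf complexity spectrum}.
\end{dfn}

\begin{rem}
Enwright, Li and Y\'a\~nez \cite{ELY25} proved that $\cC\subset\Q$ and that
\[ \cC\cap[0,3/2]=\{0,1,3/2\}. \]
Moraga \cite[Theorem 4.6]{Mor26} proved that every bounded interval contains
only finitely many elements of $\cC$. That proof uses the ascending chain
condition for log canonical thresholds and does not identify the elements.
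The problem of describing the values of $\hat c$ appears in
\cite[Problem 4.11]{Mor22}, in \cite{ELY25} and in
\cite[Question 7.4]{Mor26}. The last paper proposes the full spectrum below
$2$ as the next goal.
\end{rem}

For a rational number $c$ we denote by $N(c)$ its denominator in lowest terms.
We write $\varphi$ for Euler's function. Our main result describes the spectrum
below $2$ and a large part of the next unit interval.

\begin{theorem} \label{main}
The complexity spectrum has the following properties.

{\rm (i)} One has
\[ \cC\cap[0,2]=\Big\{0,\;1,\;\frac32,\;\frac53,\;\frac74,\;\frac{11}{6},\;2\Big\}. \]

{\rm (ii)} A rational number $c$ with $2<c\leq 5/2$ belongs to $\cC$ if and
only if
\begin{equation} \label{cond}
c\geq 2+\frac16,\qquad \varphi(N(c))\leq 12,\qquad
c\notin\Big\{2+\frac{5}{26},\;2+\frac{3}{13}\Big\}.
\end{equation}

{\rm (iii)} A rational number $c$ with $5/2<c<3$ belongs to $\cC$ if
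$\varphi(N(c))\leq 12$, and it does not belong to $\cC$ if
$\varphi(N(c))>20$. The largest element of $\cC$ below $3$ is $3-\frac1{66}$.

All values whose existence is asserted here are attained by klt Fano varieties
with class group $\Z$.
\end{theorem}

\begin{rem} \label{list}
The integers $N$ with $\varphi(N)\leq 12$ are
\[ 1,2,\ldots,16,\;18,\;20,\;21,\;22,\;24,\;26,\;28,\;30,\;36,\;42. \]
So $\cC$ has $7$ elements in $[0,2]$ and $59$ elements in $(2,5/2]$. Our
description of $\cC\cap(5/2,3)$ is not complete. We do not determine exactly
which fractions in this interval occur with the denominators
\[ 17,\;19,\;25,\;27,\;32,\;33,\;34,\;38,\;40,\;44,\;48,\;50,\;54,\;60,\;66. \]
Some of them do occur, see Example \ref{ex17}.
\end{rem}

\begin{rem}
Our starting point is Moraga's formula \cite[Lemma 4.4]{Mor26}, which expresses
$\hat c(X)$ by a log canonical threshold on the Cox ring. Part (i) follows
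quickly from this formula and from the thresholds of Du Val points, which are
well known (cf. \cite{TW04}). The link between small complexity and compound
Du Val singularities of Cox rings is due to \cite{ELY25}. The main work concerns
values above $2$, where the Cox ring need not be a hypersurface. In (ii) we
overcome this by passing to a Weierstrass equation. The relation between
minimally elliptic surface singularities and pencils of elliptic curves goes back
to \cite{Kar80}, and the curves of genus one that we meet are those of
\cite{Smy11}. The bound $\varphi(N)\leq 20$ in (iii) is proved by the kind of
Hodge theoretic argument that Ishii \cite{Ish00} and Fujino \cite{Fuj01} used
for indices of log canonical threefold singularities. A different invariant, the
nef complexity, has a spectrum which is not discrete. It was determined by
Watanabe \cite{Wat26}.
\end{rem}

\section{The proof of Theorem \ref{main}}

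We use the standard terminology for singularities of pairs \cite{KM98}. By a
{\bf canonical Gorenstein point} we mean a germ $(Y,p)$ of a complex algebraic
variety of dimension at least $2$ which is Gorenstein and has canonical
singularities. Smooth points are allowed. We denote by $\mm$ the maximal ideal
of $p$ and by $A(E)$ the log discrepancy of a prime divisor $E$ over $Y$. For
nonzero ideals $\fa_j$ and numbers $u_j\geq0$, the pair
$(Y,\prod_j\fa_j^{u_j})$ is log canonical (lc) at $p$ if
\[ A(E)\geq\sum_j u_j\ord_E(\fa_j) \]
for all $E$ whose centre contains $p$. It is klt at $p$ if all these
inequalities are strict.

\begin{dfn}
For a canonical Gorenstein point $(Y,p)$ we put
\[ \tau(Y):=\max\{u\;\mid\;(Y,\mm^u)\text{ is lc at }p\}>0 \]
and we call the rational number $\delta(Y):=\dim Y-\tau(Y)$ the {\bf defect} of
$(Y,p)$.
\end{dfn}

The following two theorems turn Theorem \ref{main} into a local problem.

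\begin{theorem} \cite{GOST15,Bra22} \label{cox1}
If $X$ is of Fano type, then $\Cox(X)$ is finitely generated, and
$\Spec\Cox(X)$ is a Gorenstein variety of dimension $\dim X+\rk\Cl(X)$ with
canonical singularities.
\end{theorem}

\begin{theorem} \cite[Lemma 4.4]{Mor26} \label{cox2}
Let $X$ be of Fano type, let $Y=\Spec\Cox(X)$, and let $p\in Y$ be the point
defined by the maximal homogeneous ideal. Then $\hat c(X)=\delta(Y)$.
\end{theorem}

A {\bf general element} of $\mm$ is a general linear combination of a fixed
finite set of generators. Its zero locus is a {\bf general hyperplane section}.
We need four properties of the defect. They are proved below as Propositions
\ref{cut}, \ref{duval}, \ref{three} and \ref{hodge}.

\begin{prop} \label{defect}
Let $(Y,p)$ be a canonical Gorenstein point.

{\rm (i)} If $\dim Y\geq3$ and $\tau(Y)>1$, then a general hyperplane section
$(H,p)$ is a canonical Gorenstein point, and $\delta(H)=\delta(Y)$.

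{\rm (ii)} If $\dim Y=2$, then
$\delta(Y)\in\{0,1,\frac32,\frac53,\frac74,\frac{11}{6}\}$.

{\rm (iii)} If $\dim Y=3$ and $2<\delta(Y)<5/2$, then $c=\delta(Y)$ satisfies
\eqref{cond}.

{\rm (iv)} If $\dim Y=3$ and $\delta(Y)>2$, then
$\varphi(N(\delta(Y)))\leq20$.
\end{prop}

All our examples come from one construction, which is carried out in
Section \ref{sec-hyp}.

\begin{prop} \label{constr}
Let $G\in\C[x_1,\ldots,x_n]$, $n\geq 2$, be a sum of monomials with affinely
independent exponents, and let $P\subset\R^n$ be its Newton polytope. Assume
that

{\rm (a)} $G$ is homogeneous for rational weights $q_1,\ldots,q_n\geq1$ with
$q_n=1$;

{\rm (b)} $P$ contains a point $(1,\ldots,1,s)$ with $0<s\leq1$.

\noindent
Then there is a klt Fano variety $X$ of dimension $n+2$ with $\Cl(X)\cong\Z$
and
\[ \hat c(X)=n-2+s. \]
\end{prop}

\noindent
{\bf Proof of Theorem \ref{main}.} We first prove the restrictions on $\cC$.
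Let $X$ be of Fano type with $c:=\hat c(X)<3$. By \ref{cox1} and \ref{cox2}, we
have $c=\delta(Y)$ for a canonical Gorenstein point $(Y,p)$.

If $c<2$, then $\tau(Y)=\dim Y-c>1$ as long as $\dim Y\geq3$. By
\ref{defect}(i), we may assume that $\dim Y=2$, and \ref{defect}(ii) applies.

If $2<c<3$, then $\dim Y\geq3$ because $\tau(Y)>0$, and $\tau(Y)>1$ as long as
$\dim Y\geq4$. So we may assume that $\dim Y=3$. For $c<5/2$ we obtain
\eqref{cond} from \ref{defect}(iii), and for $c=5/2$ it holds trivially. In all
cases $\varphi(N(c))\leq20$ by \ref{defect}(iv). This implies $N(c)\leq66$ and
$c\leq3-\frac1{66}$.

It remains to realize the values. We distinguish three cases.
\medskip

{\bf Case 1. $c\leq2$.} One has $\hat c(\P^1)=0$. For the other values we apply
\ref{constr} to the following polynomials.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|c}
G & \text{weights} & s & \hat c(X)\\ \hline
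x^2+y^2 & (1,1) & 1 & 1\\
x^2+y^3+z^k\;\;(k=3,4,5,6) & (\frac k2,\frac k3,1) & \frac k6 &
\frac32,\;\frac53,\;\frac{11}6,\;2\\
x^2+y^3+yz^3 & (\frac94,\frac32,1) & \frac34 & \frac74
\end{array}
\]
The point in \ref{constr}(b) has barycentric coordinates $(\frac12,\frac12)$,
$(\frac12,\frac13,\frac16)$ and $(\frac12,\frac14,\frac14)$ respectively.
\medskip

{\bf Case 2. $c=2+s<3$ satisfies \eqref{cond}.} Consider the two polynomials
\[ G_0=x^2+y^3+z^7\qquad\text{and}\qquad G_0=x^2+y^3+yz^5. \]
They are homogeneous of degrees $d_0=42$ and $d_0=30$ for the weights
${\bf a}=(21,14,6)$ and ${\bf a}=(15,10,4)$. In both cases the weights add up
to $d_0-1$. For a monomial $y^iz^j$ put $N':=d_0-\deg(y^iz^j)$. We use the
following monomials:
\[
\begin{array}{c|ccccccc|cc}
 & \multicolumn{7}{c|}{d_0=42} & \multicolumn{2}{c}{d_0=30}\\ \hline
y^iz^j & 1 & z & z^2 & y & z^3 & yz & yz^2 & z & y\\
N' & 42 & 36 & 30 & 28 & 24 & 22 & 16 & 26 & 20
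\end{array}
\]
If $N(s)\notin\{13,20,26\}$, then by \ref{list} the number $N(s)$ divides an
entry $N'$ with $d_0=42$, and we choose this entry. Otherwise $N(s)$ divides an
entry $N'$ with $d_0=30$, which we choose. In the latter case $s\geq\frac14$,
because $\frac5{26}$ and $\frac3{13}$ are the only fractions in
$[\frac16,\frac14)$ with denominator $13$, $20$ or $26$. In both cases all
coordinates of $s{\bf a}$ are at least $1$. Put
\[ G:=G_0+y^iz^jw^b,\qquad b:=sN'\in\Z_{>0}. \]
The exponents of $G$ are linearly independent, and $G$ is homogeneous of degree
$sd_0$ for the weights $(s{\bf a},1)$. The vector
\[ (1,1,1,s)-\frac1{N'}(0,i,j,b)=\Big(1,\;1-\frac i{N'},\;1-\frac j{N'},\;0\Big) \]
is a nonnegative combination of the exponents of $G_0$, since $i\leq 1$,
$j\leq2$ and $N'\geq16$. Hence $(1,1,1,s)$ is a nonnegative combination of the
exponents of $G$. Its degree is $s(d_0-1)+s=sd_0$, so this combination is
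convex. By \ref{constr}, the value $2+s$ is attained. This covers both (ii) and
the first claim of (iii).
\medskip

{\bf Case 3. $c=3-\frac1{66}$.} Take $G=x^2+y^3+z^{11}+w^{13}$ with the weights
$(\frac{13}2,\frac{13}3,\frac{13}{11},1)$. The point with barycentric
coordinates $(\frac12,\frac13,\frac1{11},\frac5{66})$ is
$(1,1,1,\frac{65}{66})$, and \ref{constr} applies. \hfill $\Box$

\begin{coro}
Every $3$-dimensional canonical Gorenstein point satisfies either
$\tau(Y)\geq1$ or $\frac1{66}\leq\tau(Y)\leq\frac56$.
\end{coro}

\noindent
{\em Proof.} Apply \ref{defect}(iii) and (iv) to $\delta(Y)=3-\tau(Y)$.
\hfill $\Box$

\begin{exam} \label{ex17}
The polynomial $x^2+y^3+z^{10}+yzw^6$ is homogeneous for the weights
$(\frac{90}{17},\frac{60}{17},\frac{18}{17},1)$. The point of its Newton
polytope with barycentric coordinates
$(\frac12,\frac5{17},\frac3{34},\frac2{17})$ is $(1,1,1,\frac{12}{17})$. Hence
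$2+\frac{12}{17}\in\cC$, although $\varphi(17)=16$. So the criterion
\eqref{cond} does not extend to the whole interval $(2,3)$.
\end{exam}

\section{The defect $\delta(Y)$}

Let $(Y,p)$ be a canonical Gorenstein point. We represent it by an affine
variety with $K_Y\sim0$ and choose a projective log resolution
$\rho\,:\,V\to Y$ of $\mm$ with exceptional divisors $E_i$. We write
\[ K_V=\sum_i(A_i-1)E_i,\qquad \mm\cO_V=\cO_V(-F),\qquad F=\sum_i m_iE_i. \]
Here $A_i\geq1$ and $m_i\geq0$ are integers, and $\tau(Y)$ is the minimum of
$A_i/m_i$ over all $i$ with $m_i>0$.

\begin{rem} \label{general}
If $h\in\mm$ is general, then $\dv_V(h)=F+H'$, where $H'$ is smooth and
$H'+\sum_iE_i$ has simple normal crossings, by Bertini's theorem. In particular,
$(Y,u\dv(h))$ is klt for $0\leq u<\min\{1,\tau(Y)\}$. For the same reason, when
testing singularities one may replace $\mm^u$ by the divisor
$\frac ur(H_1+\cdots+H_r)$, where $r>u$ and the $H_j$ are general hyperplane
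sections. So inversion of adjunction \cite[Theorem 5.50]{KM98} can be applied
to pairs involving $\mm^u$.
\end{rem}

The next statement is standard (cf. \cite[Lemma 4.5]{Mor26}).

\begin{prop} \label{cut}
If $\dim Y\geq3$ and $\tau(Y)>1$, then a general hyperplane section $(H,p)$ is
a canonical Gorenstein point with $\tau(H)=\tau(Y)-1$.
\end{prop}

\noindent
{\em Proof.} By \ref{general}, the pair $(Y,H,\mm^u)$ is plt if and only if
$A_i>(1+u)m_i$ for all $i$, that is, $u<\tau(Y)-1$. For $u=0$ we obtain that
$H$ is normal and klt \cite[5.50, 5.51]{KM98}. As a Cartier divisor on a
Gorenstein variety, $H$ is Gorenstein. Therefore it is canonical. By inversion
of adjunction, $(H,(\mm\cO_H)^u)$ is klt if and only if $u<\tau(Y)-1$.
\hfill $\Box$

\begin{prop} \label{duval}
If $\dim Y=2$, then the defect is given by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
(Y,p) & \text{\rm smooth} & A_n & D_n & E_6 & E_7 & E_8\\ \hline
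\delta(Y) & 0 & 1 & \frac32 & \frac53 & \frac74 & \frac{11}6
\end{array}
\]
\end{prop}

\noindent
{\em Proof.} A smooth point has $\tau(Y)=2$. Otherwise $(Y,p)$ is a Du Val
point. Its minimal resolution is a log resolution of $\mm$, all $A_i$ equal $1$,
and $F$ is the fundamental cycle \cite{Art66}. So $1/\tau(Y)$ is the largest
coefficient of the highest root of the corresponding root system. It equals
$1,2,3,4,6$ respectively. \hfill $\Box$

\begin{lemma} \label{weights}
Assume that $(Y,p)$ is a hypersurface $\{G=0\}\subset(\C^n,0)$. Let
$q_1,\ldots,q_n$ be rational weights with $\min_iq_i=1$, and let $d$ be the
least weight of a monomial of $G$. Then
\[ \tau(Y)\leq q_1+\cdots+q_n-d. \]
\end{lemma}

\noindent
{\em Proof.} For $0\leq u<\tau(Y)$ the pair $(\C^n,Y,\mm^u)$ is plt by
inversion of adjunction. The log discrepancy of the exceptional divisor of the
weighted blow-up is a positive multiple of $\sum_iq_i-d-u$. Hence this number is
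positive. \hfill $\Box$

\section{Threefold points and Weierstrass equations}

In this section $(Y,p)$ is a $3$-dimensional canonical Gorenstein point. We use
the following theorem of Reid.

\begin{theorem} \cite[2.6, 2.10, 2.11]{Reid80} \label{reid}
One of the following statements holds.

{\rm (0)} A general hyperplane section of $(Y,p)$ is smooth or Du Val.

{\rm (1)} $(Y,p)$ is analytically isomorphic to
$x_1^2+x_2^3+x_2f_1(x_3,x_4)+f_2(x_3,x_4)=0$ with $\ord f_1\geq4$ and
$\ord f_2\geq6$.

{\rm (2)} $(Y,p)$ is analytically isomorphic to $x_1^2+f_1(x_2,x_3,x_4)=0$ with
$\ord f_1\geq4$.

{\rm (3)} The blow-up $\sigma\,:\,Y_1\to Y$ of $p$ is normal, and
$K_{Y_1}=\sigma^*K_Y$.
\end{theorem}

From now on we assume that
\[ \frac12<\tau:=\tau(Y)<1. \]
Choose two general elements $z,w\in\mm$ and put $C:=\{z=w=0\}$. This is a
Gorenstein curve. It is smooth outside $p$ by Bertini's theorem, hence it is
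reduced. If $\Omega$ generates $\omega_Y$, then $\omega_C$ is generated by the
Poincar\'e residue of $\Omega/(zw)$.

\begin{lemma} \label{poles}
A generator of $\omega_C$ at $p$ has a pole of order exactly $2$ on the
normalization of every branch of $(C,p)$.
\end{lemma}

\noindent
{\em Proof.} We go through the cases of \ref{reid}. In case (0) the pair
$(Y,\dv(z))$ is plt by inversion of adjunction. Then $\tau\geq1$, so this case
does not occur.

In case (2) we have $\ord f_1=4$, since otherwise \ref{weights} with the weights
$(\frac52,1,1,1)$ would give $\tau\leq\frac12$. In cases (1) and (2) the curve
$C$ is cut out by a smooth surface in $\C^4$ with a general tangent plane. So
$C$ is a cusp $x_1^2=x_2^3$ in case (1) and a tacnode $x_1^2=x_2^4$ in case
(2). In both cases the generator $dx_2/x_1$ has a double pole on each branch.

In case (3) write $\mm\cO_{Y_1}=\cO_{Y_1}(-E)$. Every component of $E$ has log
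discrepancy $1$, so its multiplicity in $E$ is at most $1/\tau<2$. Thus $E$ is
reduced. We have $\sigma^*\dv(z)=E+S_1$ and $\sigma^*\dv(w)=E+S_2$, where
$S_1,S_2$ are general members of a base point free linear system. The singular
loci of $Y_1$ and $E$ have dimension at most $1$. Therefore $S_1\cap S_2$ is a
smooth curve in the smooth locus of $Y_1$ which meets $E$ transversally. It is
the normalization of $C$. The form $\sigma^*(\Omega/(zw))$ has the divisor
$-S_1-S_2-2E$. So its residue has a double pole at each point of
$S_1\cap S_2\cap E$. \hfill $\Box$

\begin{lemma} \label{family}
There exist a neighbourhood $U$ of $0\in\C^2$ and a proper flat holomorphic map
$\pi\,:\,\overline Y\to U$ with the following properties.

{\rm (i)} An analytic neighbourhood of $p\in Y$ is an open subset of
$\overline Y$, and $\pi=(z,w)$ on it. The map $\pi$ is smooth at all points of
$\overline C:=\pi^{-1}(0)$ other than $p$.

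{\rm (ii)} The sheaf $\omega_{\overline Y/U}$ is generated by one section
$\eta$.

{\rm (iii)} There are holomorphic functions $f,g$ on $U$ with
$4f^3+27g^2\not\equiv0$ such that for all $b$ outside a proper analytic subset
of $U$ the fibre $\pi^{-1}(b)$ is the elliptic curve
\[ y^2=x^3+f(b)x+g(b), \]
and $\eta$ restricts to $dx/y$ on it.
\end{lemma}

\noindent
{\em Proof.} (i) Choose $\xi\in\mm$ which does not vanish identically on any
branch of $C$. Then $(z,w,\xi)$ is a finite map from a neighbourhood of $p$ onto
a polydisc $U\times D\subset\C^2\times\C$, and we may assume that $p$ is the
only point over the origin. This map is flat because $Y$ is Cohen--Macaulay.
After shrinking $D$, the map $C\to D$ is unramified outside $p$. Fix an annulus
$D'=\{\varepsilon<|\xi|<2\varepsilon\}$ whose closure lies in $D$. After
shrinking $U$, our map is an unramified covering over $U\times D'$.

Each connected component of this covering is obtained by extracting a root of
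$\xi$. The same root defines a cyclic covering of
$U\times\{\varepsilon<|\xi|\leq\infty\}$, branched along $\xi=\infty$, which is
the product of $U$ and a disc. We glue these products to the part of $Y$ over
$U\times\{|\xi|<2\varepsilon\}$. The result is a normal complex space
$\overline Y$, finite and flat over $U\times\P^1$, which satisfies (i). Any
component $\Sigma$ of the reduced divisor $\{\xi=\infty\}$ is a section of $\pi$
contained in the smooth locus of $\pi$.

(ii) The curve $\overline C$ is reduced and connected. Its components correspond
to the branches of $(C,p)$. The normalization of each component is a covering of
$\P^1$ branched at most over $0$ and $\infty$, so it is rational. By
\ref{poles}, the sheaf $\omega_{\overline C}$ has degree $-2+2=0$ on each
component. Hence $\chi(\cO_{\overline C})=0$ and
$h^0(\omega_{\overline C})=1$. On each component a section of
$\omega_{\overline C}$ either vanishes identically or has no zeros. As all
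components pass through $p$, a nonzero section has no zeros at all. Thus
$\omega_{\overline C}\cong\cO_{\overline C}$.

By semicontinuity, all nearby fibres satisfy $h^0(\cO)=1$ and $\chi(\cO)=0$, and
hence $h^0(\omega)=1$. By Grauert's theorem, the generator of
$\omega_{\overline C}$ extends to a section $\eta$ of $\omega_{\overline Y/U}$.
It is a generator after shrinking $U$.

(iii) Put $q:=\Sigma\cap\overline C$. For $n\geq1$ duality gives
$h^1(\cO_{\overline C}(nq))=h^0(\cO_{\overline C}(-nq))=0$. Therefore
$\pi_*\cO_{\overline Y}(n\Sigma)$ is free of rank $n$ near $0$, with the fibre
$H^0(\cO_{\overline C}(nq))$ at $0$. In particular, after shrinking $U$ there are
functions $x,y$, holomorphic outside $\Sigma$, whose restrictions to each fibre
have poles of order exactly $2$ and $3$. The functions $1,x,y,x^2,xy,x^3$ have
distinct pole orders at $q$, so they form a basis of
$\pi_*\cO_{\overline Y}(6\Sigma)$. We express $y^2$ in this basis. The
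coefficient of $x^3$ is a unit, and the usual substitutions bring the relation
to the form $y^2=x^3+fx+g$.

Since $\overline Y$ is normal, a general fibre of $\pi$ is smooth. It is a
connected curve of genus one, and $(x,y)$ identifies it with the plane cubic. In
particular, $4f^3+27g^2\not\equiv0$. The quotient of the relative forms $\eta$
and $dx/y$ is constant on general fibres. Both forms generate
$\omega_{\overline Y/U}$ along $\Sigma$, so the quotient is a unit on $U$. We
divide $\eta$ by this unit. \hfill $\Box$
\medskip

Consider the ideals $\fa:=(f^3,g^2)$ and $\nn:=(z,w)$ on $U$. The next lemma is
an analytic form of Kodaira's canonical bundle formula.

\begin{lemma} \label{base}
Let $u\geq0$. The pair $(U,\fa^{1/12}\nn^u)$ is klt at $0$ if and only if
$u<\tau$.
\end{lemma}

\noindent
{\em Proof.} At the point $p$ we have $(z)\subseteq\nn\cO_Y\subseteq\mm$. Since
$\tau<1$, Remark \ref{general} shows that $(\overline Y,\nn^u)$ is klt at $p$ if
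and only if $u<\tau$. At the other points of $\overline C$ this pair is klt for
all $u<2$, because $\pi$ is smooth there. The form $\eta\wedge dz\wedge dw$
generates $\omega_{\overline Y}$. On a log resolution one sees that
$(\overline Y,\nn^u)$ is klt along $\overline C$ if and only if
$(|z|+|w|)^{-2u}|\eta\wedge dz\wedge dw|^2$ is integrable near $\overline C$. By
Fubini's theorem, $u<\tau$ is therefore equivalent to the integrability near
$0\in U$ of the function
\begin{equation} \label{integral}
(|z|+|w|)^{-2u}\,I(z,w),\qquad I(b):=\int_{\pi^{-1}(b)}|dx/y|^2 .
\end{equation}

Write the period lattice of $dx/y$ on a general fibre as
$\varpi(\Z+\Z\theta)$, with $\theta$ in the standard fundamental domain of
$SL(2,\Z)$. Up to nonzero constant factors, one has
\[ I=|\varpi|^2\,{\rm Im}\,\theta,\qquad f=\varpi^{-4}E_4(\theta),\qquad
g=\varpi^{-6}E_6(\theta). \]
The Eisenstein series $E_4$ and $E_6$ have no common zeros, and they tend to $1$
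at infinity. So $|E_4|^3+|E_6|^2$ lies between two positive constants on the
fundamental domain. Moreover, ${\rm Im}\,\theta\geq\sqrt3/2$, and
${\rm Im}\,\theta$ grows only logarithmically in the $j$-invariant, which is a
constant multiple of $f^3/(4f^3+27g^2)$. Hence for each $\epsilon>0$ there are
constants $c_1,c_2>0$ such that near $0$ one has
\[ c_1\,(|f|^3+|g|^2)^{-1/6}\;\leq\; I\;\leq\;
c_2\,(|f|^3+|g|^2)^{-1/6}\,|4f^3+27g^2|^{-2\epsilon}. \]
If the function \eqref{integral} is integrable, then $(U,\fa^{1/12}\nn^u)$ is
klt at $0$ by the first inequality. Conversely, if this pair is klt at $0$, then
it remains klt after adding $\epsilon\dv(4f^3+27g^2)$ for a small $\epsilon>0$.
So \eqref{integral} is integrable by the second inequality. \hfill $\Box$
\medskip

As in \cite{Var76}, a threshold on a smooth surface can be read off from a
Newton polygon in suitable coordinates. We use this fact in the following form.

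\begin{theorem} \cite[Theorem 1]{Kaw17} \label{kawakita}
Consider a germ of a smooth algebraic surface together with a product of ideals
with nonnegative real exponents. If this pair is log canonical, then every
divisor computing its minimal log discrepancy at the closed point is the
exceptional divisor of a weighted blow-up in some local coordinates.
\end{theorem}

\begin{prop} \label{three}
The number $s:=1-\tau=\delta(Y)-2$ satisfies
\[ s\geq\frac16,\qquad\varphi(N(s))\leq12,\qquad
s\notin\Big\{\frac5{26},\frac3{13}\Big\}. \]
\end{prop}

\noindent
{\em Proof.} Recall that $0<s<\frac12$. By \ref{base}, the pair
$(U,\fa^{1/12}\nn^\tau)$ is lc at $0$, and some divisor $E$ has log discrepancy
zero for it. The centre of $E$ is the origin, because $(U,\fa^{1/12})$ is klt.
These properties persist if we replace $\fa$ by $\fa+\nn^l$ with $l\gg0$, and
the latter ideal is generated by polynomials. By \ref{kawakita}, after a change
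of the coordinates $z,w$ the valuation $\ord_E$ is proportional to a monomial
valuation with weights $(\lambda,1)$, where $\lambda\geq1$.

Denote by ${\rm Supp}(f),{\rm Supp}(g)\subset\Z_{\geq0}^2$ the sets of exponents
of $f$ and $g$ in the new coordinates. Consider the Newton polygon
\[ \Gamma:={\rm Conv}\Big(\frac14{\rm Supp}(f)\cup\frac16{\rm Supp}(g)\Big)
+\R^2_{\geq0} \]
and the concave piecewise linear function
\[ \psi(t):=\min_{(\gamma_1,\gamma_2)\in\Gamma}(t\gamma_1+\gamma_2),\qquad t\geq 1. \]
The monomial valuation with weights $(t,1)$ takes the value $12\psi(t)$ on $\fa$
and the value $1$ on $\nn$. So its log discrepancy for our pair is
$t+1-\psi(t)-\tau$, and we obtain
\begin{equation} \label{support}
\psi(t)\leq t+s\quad\forall t\geq1,\qquad\psi(\lambda)=\lambda+s.
\end{equation}

{\bf Case 1. $\lambda=1$.} Every vertex of $\Gamma$ lies in $\frac14\Z^2$ or in
$\frac16\Z^2$. Hence $s=\psi(1)-1$ lies in $\frac14\Z\cup\frac16\Z$. So
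$s\in\{\frac16,\frac14,\frac13\}$, and the claim holds.
\medskip

{\bf Case 2. $\lambda>1$.} Let $\Theta$ be the compact face of $\Gamma$ on which
$\lambda\gamma_1+\gamma_2$ is minimal. The one-sided derivatives of $\psi$ at
$\lambda$ are the first coordinates of the ends of $\Theta$. By
\eqref{support}, the number $1$ lies between them, and the point $(1,s)$ lies on
the supporting line $\lambda\gamma_1+\gamma_2=\psi(\lambda)$. Therefore
$(1,s)\in\Theta$. The picture shows the example $f=0$, $g=z^7+w^{13}$, where
$s=\frac{13}{42}$.

\begin{center}
\begin{tikzpicture}[scale=0.3]
\fill[blue!25!white] (0,15) -- (0,13) -- (7,0) -- (14,0) -- (14,15) -- cycle;
\draw[step=1cm,gray,very thin] (0,0) grid (14,15);
\draw[very thick] (0,15) -- (0,13) -- (7,0) -- (14,0);
\draw[dashed, thick] (6,0) -- (6,15);
\fill (0,13) circle (8pt);
\fill (7,0) circle (8pt);
\fill[color=red] (6,1.857) circle (8pt);
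\node[left] at (0,13) {$Q$};
\node[below] at (7,0) {$Q'$};
\node[right] at (6.2,2.5) {$(1,s)$};
\node at (10.5,10.5) {$\Gamma$};
\end{tikzpicture}
\end{center}

If $(1,s)$ is a vertex of $\Gamma$, we conclude as in Case 1. Otherwise it lies
strictly between two vertices
\[ Q=\frac1e\,(e-a,\;b),\qquad Q'=\frac1{e'}\,(e'+a',\;b') \]
of $\Theta$, where $e,e'\in\{4,6\}$, and $a,a',b,b'$ are integers with
$1\leq a\leq e$, $a'\geq1$ and $b,b'\geq0$. We compute $s$ in two ways. First we
intersect the segment $[Q,Q']$ with the line $\gamma_1=1$. Then we use that $Q'$
lies on the line $\lambda\gamma_1+\gamma_2=\lambda+s$. This gives
\[ s=\frac{a'b+ab'}{a'e+ae'},\qquad
s=\frac{\lambda a'+b'}{e'}>\frac{a'+b'}{e'}. \]
Since $s<\frac12$, either $a'=1$, or $(e',a',b')=(6,2,0)$. In the latter case
$s=b/(e+3a)$. So $N(s)$ divides one of the numbers in the following table.
\[
\renewcommand{\arraystretch}{1.3}
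\begin{array}{c|c|c|l|l}
(e',a') & \text{bound} & N(s)\text{ divides} & e=6 & e=4\\ \hline
(6,1) & s>\frac16 & e+6a & 12,18,24,30,36,42 & 10,16,22,28\\
(4,1) & s>\frac14 & e+4a & 10,14,18,22,26,30 & 8,12,16,20\\
(6,2) & s>\frac13 & e+3a & 9,12,15,18,21,24 & 7,10,13,16
\end{array}
\]
Euler's function is at most $12$ on all these numbers, and hence on their
divisors. Multiples of $13$ appear only in the last two rows, where
$s>\frac14>\frac3{13}>\frac5{26}$. \hfill $\Box$

\section{Cyclic coverings and the denominator of $\delta(Y)$}

Now we drop the assumption $\tau(Y)>\frac12$. We keep the notation
$\rho\,:\,V\to Y$, $A_i$, $m_i$, $F$ of Section 3.

\begin{prop} \label{hodge}
Let $(Y,p)$ be a $3$-dimensional canonical Gorenstein point with
$\tau:=\tau(Y)<1$, and let $N:=N(\tau)=N(\delta(Y))$. Then $\varphi(N)\leq20$.
\end{prop}

Let $T$ be the sum of all $E_i$ with $A_i=\tau m_i$. This is a reduced
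projective surface in $\rho^{-1}(p)$. Since the $A_i$ are integers, $N$ divides
$m_i$ for every $E_i\subseteq T$. The following lemma expresses that the
multiplier ideals of $\mm$ jump only once in the interval $(0,1)$ (cf.
\cite{Bud03}).

\begin{lemma} \label{jump}
Let $\alpha\in\frac1N\Z$ and $0\leq\alpha<1$. The space
$H^2(T,\cO_T(\lfloor\alpha F\rfloor))$ has dimension $1$ if $\alpha=\tau$, and
it vanishes otherwise.
\end{lemma}

\noindent
{\em Proof of Lemma \ref{jump}.} Put
\[ L:=K_V-\lfloor\alpha F\rfloor=\sum_i(A_i-1-\lfloor\alpha m_i\rfloor)E_i. \]
The divisor $-\alpha F$ is $\rho$-nef, $\rho$ is birational and $Y$ is affine.
So $H^1(V,\cO_V(L))=0$ by the relative Kawamata--Viehweg vanishing theorem (see
\cite[Sections 9.1, 9.4]{Laz04}). By Serre duality on $T$, the space in question
is dual to
\[ H^0(T,\cO_T(L+T))=H^0(V,\cO_V(L+T))\,/\,H^0(V,\cO_V(L)). \]
Both $L$ and $L+T$ are exceptional divisors which are at least $-F$, and their
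negative parts lie over $p$. The space of sections of such a divisor is $\cO(Y)$
if the divisor is effective, and it is $\mm$ otherwise. The divisor $L$ is
effective if and only if $\alpha<\tau$. The coefficient of $E_i\subseteq T$ in
$L+T$ is $(\tau-\alpha)m_i$, and the other coefficients are nonnegative for
$\alpha\leq\tau$. So $L+T$ is effective if and only if $\alpha\leq\tau$.
\hfill $\Box$
\medskip

\noindent
{\em Proof of Proposition \ref{hodge}.} Take a general $h\in\mm$, so that
$\dv_V(h)=F+H'$ as in \ref{general}. Let $\beta\,:\,V'\to V$ be the
normalization of $V$ in the field obtained by adjoining $\vartheta=h^{1/N}$.
The group $\mu_N$ acts on $V'$ by multiplying $\vartheta$, and by
\cite[Section 3]{EV92} one has
\[ \beta_*\cO_{V'}=\bigoplus_{j=0}^{N-1}\vartheta^j\,
\cO_V\Big(\Big\lfloor\frac jNF\Big\rfloor\Big). \]
Let $T':=\beta^{-1}(T)$ be the scheme theoretic preimage. It is finite and flat
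over $T$, hence Cohen--Macaulay. The map $\beta$ is \'etale over the generic
points of $T$, since $N$ divides the corresponding $m_i$. So $T'$ is reduced. By
\ref{jump}, the space $H^2(T',\cO_{T'})$ has dimension $1$, and $\mu_N$ acts on
it as on $\vartheta^{N\tau}$. As $N\tau$ is prime to $N$, this character is
faithful.

Let $D$ be the support of $\dv_V(h)$, and let $D'$ be its reduced preimage. Then
$K_{V'}+D'=\beta^*(K_V+D)$, so $(V',D')$ is lc \cite[5.20]{KM98}. The surface
$T'$ is a union of lc centres of this pair. Therefore it has Du Bois
singularities \cite[Theorem 1.4]{KK10}, and we obtain a $\mu_N$-equivariant
isomorphism
\[ H^2(T',\cO_{T'})\cong{\rm Gr}^0\, H^2(T',\C), \]
where ${\rm Gr}^0$ refers to the Hodge filtration. The mixed Hodge structure on
$H^2(T',\Q)$ has only types $(i,j)$ with $i,j\geq0$ and $i+j\leq2$. So there is
exactly one $l\in\{0,1,2\}$ for which $M:={\rm Gr}^W_lH^2(T',\Q)$ has a nonzero
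part of type $(0,l)$. This part has dimension $1$ and carries a faithful
character of $\mu_N$. Since $M$ is a rational representation, it contains all
$\varphi(N)$ faithful characters.
\medskip

{\bf Case 1. $l\leq1$.} Then $\dim M=l+1$, and hence $\varphi(N)\leq2$.
\medskip

{\bf Case 2. $l=2$.} Let $\widetilde T$ be the minimal resolution of the
normalization of $T'$. The space $M$ embeds into $H^2(\widetilde T,\Q)$
\cite[8.2.5]{Del74}, so $H^0(\widetilde T,\omega_{\widetilde T})$ contains a
faithful character. On the other hand, the trace map embeds this space into the
$1$-dimensional space $H^0(T',\omega_{T'})$. Hence exactly one component $Z$ of
$\widetilde T$ has nonzero geometric genus. It is invariant, $p_g(Z)=1$, and
$\mu_N$ acts faithfully on $H^0(Z,\omega_Z)$. The minimal model $Z_0$ of $Z$ is
unique, so the action descends to it. By Noether's formula,
\[ b_2(Z_0)=12(2-q(Z_0))-K_{Z_0}^2-2+4q(Z_0)=22-8q(Z_0)-K_{Z_0}^2\leq22. \]
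The rational representation $H^2(Z_0,\Q)$ contains all faithful characters of
$\mu_N$ and an invariant ample class. Since $N>1$, we get $\varphi(N)\leq21$.
Finally, $\varphi(N)$ is even for $N>2$, so $\varphi(N)\leq20$. \hfill $\Box$

\section{Weighted hypersurfaces with given complexity} \label{sec-hyp}

Let $G$, $P$, $q_1,\ldots,q_n$ and $s$ be as in Proposition \ref{constr}, and
let $d$ be the degree of $G$. The point $(1,\ldots,1,s)\in P$ has degree $d$, so
\begin{equation} \label{degree}
q_1+\cdots+q_n-d=1-s.
\end{equation}
Choose a positive integer $k$ such that all $a_i:=kq_i$ and $l:=kd$ are
integers. We put
\[ \widetilde G:=G(x_1,\ldots,x_n)+v_1^l+v_2^l+v_3^l+v_4^l,\qquad
Y:=\{\widetilde G=0\}\subset\C^{n+4}. \]
The coordinate ring $R$ of $Y$ is graded by $\deg x_i=a_i$ and $\deg v_j=1$. The
singular locus of $Y$ lies in the subset
\[ Y_0:=Y\cap\{v_1=v_2=v_3=v_4=0\}, \]
which has codimension $4$ in $Y$. In particular, the hypersurface $Y$ is normal.
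It is connected, and hence irreducible.

\begin{lemma} \label{cone}
The variety $Y$ has canonical Gorenstein singularities, and at the origin one
has $\tau(Y)=5-s$.
\end{lemma}

\noindent
{\em Proof.} Consider on $\C^{n+4}$ the divisor
\[ B:=(1-s)\dv(x_n)+\dv(v_1v_2v_3v_4). \]
The exponents of $\widetilde G$ are affinely independent. So the sum of any
nonempty set of its monomials has a smooth or empty zero locus in the torus,
that is, $\widetilde G$ is non-degenerate. A regular refinement of the normal
fan of its Newton polyhedron therefore defines a toric log resolution of
$(\C^{n+4},Y+B)$ \cite{Kho77,Var76}. Let $\widetilde P$ be the Newton polytope
of $\widetilde G$. The toric divisor given by a primitive vector
$\nu\in\Z_{\geq0}^{n+4}$ has the log discrepancy
\[ \langle{\bf p},\nu\rangle-\min_{{\bf m}\in\widetilde P}
\langle{\bf m},\nu\rangle,\qquad{\bf p}:=(1,\ldots,1,s,0,0,0,0). \]
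This number is nonnegative because ${\bf p}\in\widetilde P$. Hence
$(\C^{n+4},Y+B)$ is lc, and so is $(Y,B|_Y)$ by adjunction.

If a divisor $E$ over $Y$ has its centre in the singular locus, then
$A(E)\geq\ord_E(v_1)>0$. So the hypersurface $Y$ is klt, and hence canonical.
For every $E$ we have $A(E)\geq\ord_E(B|_Y)\geq(5-s)\ord_E(\mm)$. This shows
that $\tau(Y)\geq5-s$. For the weights $(q_1,\ldots,q_n,1,1,1,1)$ the least
weight of a monomial of $\widetilde G$ is $d$, because $l\geq d$. So
$\tau(Y)\leq5-s$ by \ref{weights} and \eqref{degree}. \hfill $\Box$
\medskip

\noindent
{\em Proof of Proposition \ref{constr}.} Consider the weighted hypersurface
\[ X:=\Proj R\subset\P(a_1,\ldots,a_n,1,1,1,1). \]
The local ring of $Y$ at the origin is a complete intersection which is regular
in codimension $3$. By Grothendieck's theorem \cite[XI, 3.14]{SGA2}, it is
factorial. Hence the positively graded ring $R$ is factorial. The group $\C^*$
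acts freely on $Y\setminus Y_0$, and $Y_0$ has codimension at least $2$.
Therefore $\Cl(X)\cong\Z$ and $\Cox(X)\cong R$ \cite[Section 1.6.4]{ADHL15}.

The variety $X$ is covered by quotients of the slices $Y\cap\{x_i=1\}$ and
$Y\cap\{v_j=1\}$ by finite cyclic groups which act freely in codimension $1$.
These slices are klt by \ref{cone}, so $X$ is klt. By adjunction and
\eqref{degree}, its anticanonical class has degree
\[ a_1+\cdots+a_n+4-l=k(1-s)+4>0. \]
Thus $X$ is a klt Fano variety of dimension $n+2$. By \ref{cox2} and
\ref{cone},
\[ \hat c(X)=\delta(Y)=(n+3)-(5-s)=n-2+s. \]
\hfill $\Box$

\end{document}
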